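\documentclass[prd,aps,12pt,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Random-walk law for the arrow of time in dissipationless cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work indicates that a closed bouncing universe filled with a scalar field grows
from cycle to cycle in both directions of time, although its equations are reversible. We
prove this for large universes and find the law of growth. Let the field have a random
phase at a turnaround of size $A$. Outside an event of probability $O(A^{-\alpha})$, where
$\alpha>0$, the logarithms of {\em all\/} later expansion maxima follow a random walk with
independent steps, up to an error $O(A^{-\alpha})$. The same holds for the earlier maxima.
The steps obey an exact {\em fluctuation relation\/}, which forces a positive drift unless
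they vanish identically. For $V=m^2\phi^2/2$ we exclude this degeneracy for every mass up
to the maximal Hubble rate, and for all larger masses outside a discrete set. We also
exclude it for generic members of other families of potentials. The probability that the
universe ever shrinks by a factor $K$ is then at most $1/K+O(A^{-\alpha})$. Nevertheless, a
fixed fraction of the cycles shrink, and growing trajectories separate faster than
exponentially. Finally, we prove that the arrow of time is absent for small universes with
a heavy field, and for flat universes with a positive-measure set of negative cosmological
constants.
\end{abstract}

\maketitle

\section{Introduction}

A cosmological arrow of time is usually traced to the growth of entropy, as in Tolman's
oscillating universe \cite{tolman}. Sahni, Shtanov and Toporensky \cite{sst}, building on
\cite{kanekar,lesha}, argued that a homogeneous scalar field can produce an arrow with no
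dissipation at all. In their integrations of a closed bouncing universe, randomly chosen
initial data gave expansion maxima that grew towards both the future and the past. They
attributed this to {\em cosmological hysteresis\/}, $\oint p\,dV\neq0$. Similar behaviour
was later found in loop quantum cosmology (LQC) \cite{dupuy}. To our knowledge, the
evidence has remained numerical and limited to finitely many cycles. It has not been shown
that the growth continues for ever, nor at what rate or with what probability.

In this paper we answer these questions for large universes. We show in
section~\ref{sec:cycle} that the expansion maxima $a_n$ obey
\begin{equation}
\ln a_{n}\simeq\ln a_0+s(\xi_0)+\dots+s(\xi_{n-1})\,, \label{eq:intro}
\end{equation}
where the $\xi_j$ are independent uniform angles and the function $s$ describes a single
spatially flat bounce. The error is small uniformly in $n$. The independence is derived
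from the deterministic equations, the only random input being the initial phase of the
field. The mean step is positive unless $s\equiv0$. In section~\ref{sec:potentials} we
prove that $s\not\equiv0$ for a wide class of potentials, including the one simulated in
\cite{sst}. Section~\ref{sec:noarrow} describes two situations in which the conditions
proposed in \cite{sst} hold and yet no arrow appears. Our conclusions are discussed in
section~\ref{sec:discussion}.

\section{Arrow of time in a closed cyclic universe}
\label{sec:cycle}

We study the model of \cite{sst}, whose bounce is motivated by braneworld cosmology
\cite{yuri} and LQC \cite{aps}:
\begin{equation}
H^2=\kappa\rho\left(1-\frac{\rho}{\rho_c}\right)-\frac1{a^2}\,,\qquad
\ddot\phi+3H\dot\phi+V'(\phi)=0\,,\qquad \rho=\frac12\dot\phi^2+V\,. \label{eq:model}
\end{equation}
Here $\kappa=8\pi G/3$. Throughout, $V$ is {\em admissible\/}: it is even and real
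analytic, $V(0)=0$, $V''(0)=m^2>0$, $V'>0$ for $\phi>0$, and $V\to\infty$ as
$\phi\to\infty$. We use units with $\kappa\rho_c=1$, so that $|H|\le H_{\max}=1/2$.
Positive constants $C$, $c$, and those implied by $O(\cdot)$, depend only on the model. We
write $X\asymp Y$ for $cY\le X\le CY$.

Put $u=1/a$ and $r=\rho/\rho_c$, and define the phase $\theta$ of the field by
\[
\dot\phi=\sqrt{2\rho}\,\cos(\theta/2)\,,\qquad
{\rm sgn}(\phi)\sqrt{2V}=\sqrt{2\rho}\,\sin(\theta/2)\,.
\]
Then $p/\rho=\cos\theta$. Since $V$ is even, we take $\theta$ modulo $2\pi$. Equations
(\ref{eq:model}) become
\begin{equation}
\begin{aligned}
\dot u&=-Hu\,, & \dot H&=u^2-\tfrac32 r(1-2r)(1+\cos\theta)\,,\\
\dot r&=-3Hr(1+\cos\theta)\,,\qquad & \dot\theta&=2\nu+3H\sin\theta\,,
\end{aligned} \label{eq:sys}
\end{equation}
on the sphere $H^2+u^2=r(1-r)$. Here $\nu=|V'|/\sqrt{2V}$ is a positive analytic function
of $v=V/\rho_c=r\sin^2(\theta/2)$, with $\nu(0)=m$. From $\dot v=\nu r\sin\theta$ we get
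\begin{equation}
2\,\partial_\theta\nu=\dot\nu/\nu\,. \label{eq:nu}
\end{equation}
The system is invariant under $u\to-u$ and under the time reversal
$(t,H,\theta)\to(-t,-H,-\theta)$. We write $M=ra^3$ for the mass, so that
$\dot M=-3HM\cos\theta$.

\subsection*{Hysteresis of a single bounce}

Curvature is negligible during the bounce of a large universe, so we first set $u=0$ and
keep $a$ as an auxiliary variable. With $x=H/r$ one has
\begin{equation}
r=\frac1{1+x^2}\,,\qquad H=\frac{x}{1+x^2}\,,\qquad
\dot x=\frac32(1+\cos\theta)\,. \label{eq:flat}
\end{equation}
The variable $x$ increases. It cannot have a finite limit, because $\dot x$ vanishes only
at $\theta=\pi$, where $\dot\theta>0$. Every solution therefore runs from $x=-\infty$ to
$x=+\infty$.

Let $\omega=4m/3$ and $\Psi=\theta+\sin\theta-\omega x$. At large $|x|$,
\begin{equation}
\frac{d\Psi}{d\theta}=\frac{2\sin\theta\,(1+\cos\theta)}{\omega x}+O(x^{-2})\,,\qquad
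\frac{d\ln M}{d\theta}=-\frac{2\cos\theta}{\omega x}+O(x^{-2})\,. \label{eq:tail}
\end{equation}
The numerators have zero mean, and $x$ grows linearly with $\theta$. Integration by parts
gives limits $\Psi\to\psi^\pm$ and $M\to M_\pm$ as $x\to\pm\infty$, with remainders
$O(1/x)$.

The same estimate holds for real $\theta$ and complex $x$ with $|{\rm Re}\,\omega x|$
large, and for slightly complex parameters of the potential. Hence $\psi^\pm$ are analytic
in the data and in the parameters. On the line $\theta=0$, Cauchy's estimate gives
$\partial\psi^\pm/\partial x\to-\omega$ as $x\to\pm\infty$. Each of $\psi^\pm$, taken
modulo $2\pi$, thus labels the orbits in the $(x,\theta)$ cylinder bijectively. The bounce
defines an analytic circle diffeomorphism $f$ and a function $s$:
\begin{equation}
\psi^+=f(\psi^-)\,,\qquad s(\psi^-)=\ln(M_+/M_-)\,. \label{eq:fs}
\end{equation}
The function $s$ measures hysteresis, since $\int p\,d(a^3)=-\rho_cM_-(e^s-1)$.

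By (\ref{eq:nu}), the divergence of the flow in the $(x,\theta)$ plane is $d\ln(\nu/M)/dt$.
For any variation of a solution, the left-hand side of the following identity is therefore
constant. Evaluating it on $\theta=0$ as $x\to\pm\infty$ gives
\begin{equation}
\frac M\nu\,(\dot x\,\delta\theta-\dot\theta\,\delta x)
=\frac2\omega M_+\,\delta\psi^+=\frac2\omega M_-\,\delta\psi^-\,,
\qquad\text{so that}\qquad f'=e^{-s}\,. \label{eq:wronskian}
\end{equation}
This is a form of the known link, through Liouville's theorem, between expansion and the
focusing of trajectories \cite{corichi,sloan}.

Time reversal sends a solution with data $(\psi^-,\psi^+,s)$ to one with data
$(-\psi^+,-\psi^-,-s)$. So $s(-f(\psi))=-s(\psi)$. Let $\langle\cdot\rangle$ denote the
uniform average over $\psi^-$. The substitution $\psi\to-f(\psi)$ yields the {\em
fluctuation relation\/}
\begin{equation}
\langle F(-s)\rangle=\langle e^{-s}F(s)\rangle \label{eq:fluct}
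\end{equation}
for every bounded measurable $F$. It has the form familiar from nonequilibrium statistical
mechanics \cite{jarzynski,crooks}. In particular,
\begin{equation}
\langle e^{-s}\rangle=1\,,\qquad
\sigma\equiv\langle s\rangle=\tfrac12\langle s\,(1-e^{-s})\rangle\,. \label{eq:sigma}
\end{equation}
Thus, unless $s\equiv0$, the function $s$ takes both signs and $\sigma>0$.

\subsection*{From one turnaround to the next}

Between bounces the universe resembles a closed dust model, but the oscillating field makes
$H$ change sign repeatedly near the expansion maximum. We define the turnaround after
averaging out these oscillations.

Near $r=0$ we use $z=(H,u)$ as coordinates and $\theta$ as time. Then $2m\,dz/d\theta$ is
an analytic function $F_2+F_3+\dots$, with $F_j$ homogeneous of degree $j$ in $z$ and
\[
F_2=\left(u^2-\tfrac32|z|^2(1+\cos\theta),\,-Hu\right).
\]
Let $\bar F_j$ be the mean of $F_j$ over $\theta$. The substitution $z\to z+h_j$, where
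$2m\,\partial_\theta h_j=\bar F_j-F_j$ and $\bar h_j=0$, replaces $F_j$ by $\bar F_j$. It
changes only terms of higher degree otherwise, and it respects both symmetries. We apply it
for $j=2$ and then for $j=3$.

By the symmetries, the first component of $\bar F_j$ is even in each of $H$ and $u$, and
the second is odd in each. Hence $\bar F_3=0$. The new variables $\zeta=(\tilde H,\tilde
u)$ satisfy
\begin{gather}
\tilde H=H+\frac{3}{4m}|z|^2\sin\theta+O(|z|^3)\,,\qquad
\tilde u=u\left[1+O(|z|^2)\right], \label{eq:tilde}\\
2m\frac{d\zeta}{d\theta}=
\left(-\tfrac32\tilde H^2-\tfrac12\tilde u^2,\,-\tilde H\tilde u\right)
+(R_1,\,\tilde uR_2)\,. \label{eq:averaged}
\end{gather}
Here $R_1=O(|\zeta|^4)$ and $R_2=O(|\zeta|^3)$ are analytic and even in $\tilde u$.

Write $\tilde H=|\zeta|\cos\chi$ and $\tilde u=|\zeta|\sin\chi$, and define
\begin{equation}
e^y=\frac{|\zeta|^2}{\tilde u^3}\,,\qquad
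\tau=e^y(\chi-\sin\chi\cos\chi)\,,\qquad \psi^+=\theta-2m\tau\,. \label{eq:coords}
\end{equation}
The leading term of (\ref{eq:averaged}) is the dust model. Along it $y$ is constant and
$2m\,d\tau/d\theta=1$. Let $\tau^-$ be the time reverse of $\tau$, and put
$\psi^-=\theta+2m\tau^-$.

For $u\to0$, equation (\ref{eq:tilde}) gives $2m\tau=\omega x-\sin\theta+O(1/x)$ and
$y=\ln M+O(1/x)$. The new $\psi^\pm$ and $e^y$ therefore have the same limits as $\Psi$ and
$M$ in the flat bounce.

The {\em turnaround\/} is the surface $\Sigma=\{\chi=\pi/2\}$. On it
\begin{equation}
\psi^-=\theta+\pi me^y=\psi^++2\pi me^y\,. \label{eq:shear}
\end{equation}
We use $(\psi,y)$, with $\psi=\psi^-$, as coordinates on $\Sigma$.

\begin{lemma}
For large $y$, the solution through $(\psi,y)\in\Sigma$ returns to $\Sigma$ at
$(\hat\psi,\hat y)$, where
\begin{equation}
\hat y=y+s(\psi)+e_1(\psi,y)\,,\qquad
\hat\psi=f(\psi)+2\pi m\,e^{\hat y}+e_2(\psi,y)\,. \label{eq:map}
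\end{equation}
The functions $e_i$ and their first derivatives are $O(e^{-2y/3})$, and their second
derivatives are bounded. The expansion maximum near $(\psi,y)$ is $e^y+O(1)$. The return
takes a time $\asymp e^y$, during which $a\ge c\,e^{y/3}$.
\end{lemma}

\begin{proof}
Call a map {\em regular\/} if it has the form $(\psi,y)\mapsto(g(\psi),y+b(\psi))+e$, where
$g$ is a $C^2$ circle diffeomorphism, $b$ is $C^2$, and $e$ obeys the bounds stated for
$e_i$. Compositions and inverses of regular maps are regular. Fix a large $\tau_0$, and
divide the motion into three parts.

{\em Expansion, from $\tau=\tau_0$ to $\Sigma$.} We have $|\zeta|=T(\chi)/\tau$, where
$T=(\chi-\sin\chi\cos\chi)/\sin^3\chi$ is positive, even and analytic for $|\chi|<\pi$. The
remainder in (\ref{eq:averaged}) contributes $|\zeta|^3B_1$ to $2m\,dy/d\theta$ and
$|\zeta|^2B_2$ to $2m\,d\tau/d\theta$. The $B_i$ are analytic in $(|\zeta|,\chi^2,\theta)$.
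Moreover, $\chi^2$ is an analytic function of
\[
q=(\tau e^{-y})^{2/3}=(\chi-\sin\chi\cos\chi)^{2/3}\,.
\]
Consequently,
\begin{equation}
\frac{d}{d\tau}(\psi^+,y)=\tau^{-2}\,G\!\left(\tau^{-1},q,\psi^++2m\tau\right),
\label{eq:slow}
\end{equation}
where $G$ is smooth for $0\le\tau^{-1}\le\tau_0^{-1}$ and $0\le q\le2^{2/3}$, and periodic
in its last argument. The flat model is obtained by setting $q=0$.

The right-hand side of (\ref{eq:slow}) and its derivatives in $(\psi^+,y)$ up to third
order are $O(\tau^{-2})$. It differs from its value at $q=0$ by $O(\tau^{-4/3}e^{-2y/3})$
in $C^1$. Both bounds are integrable in $\tau$.

Let $\Phi_\tau$ be the solution map from $\tau_0$ to $\tau$, and $\Phi^0_\tau$ its flat
counterpart. We apply Gronwall's inequality to (\ref{eq:slow}) and to its variational
equations. It shows that $\Phi_\tau$ has bounded first and second derivatives, and that
$\Phi_\tau-\Phi^0_\tau=O(e^{-2y/3})$ in $C^1$. It also shows that $\Phi^0_\tau$ converges
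in $C^2$, at the rate $1/\tau$, to a diffeomorphism $\Phi^0_\infty$ which commutes with
translations of $y$.

The solution meets $\Sigma$ when $l=\ln\tau$ satisfies $l=y(l)+\ln(\pi/2)$. By
(\ref{eq:slow}), $\partial_l\Phi$ and its first derivatives in the initial data are
$O(1/\tau)$, while $\partial_l^2\Phi=O(1)$. The equation for $l$ therefore has a unique
root, with bounded first and second derivatives in the initial data. At this root
$\tau\asymp e^y$. It follows that the map from $\tau=\tau_0$ to $\Sigma$, written in the
variables $(\psi^+,y)$, is regular with leading part $\Phi^0_\infty$.

{\em Contraction, from $\Sigma$ to $\tau^-=\tau_0$.} This is the inverse of the time
reverse of the previous map, so it is regular in the variables $(\psi^-,y)$.

{\em Bounce, from $\tau^-=\tau_0$ to $\tau=\tau_0$.} Flat solutions make this passage in
bounded time and cross both surfaces transversally. The same then holds for small $u$. The
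transit map, $\int H\,dt$ and $y-3\ln a$ depend smoothly on $\theta$ and $u^2$. On the
entry surface $u^2$ is a smooth function of $\theta$ and $e^{-2y/3}$, and it vanishes with
$e^{-2y/3}$. This map is therefore regular too.

The composition is regular, and its leading part is the flat bounce (\ref{eq:fs}). Together
with (\ref{eq:shear}) this gives (\ref{eq:map}). The remaining statements follow from
$1/\tilde u=e^y\sin^2\chi$, from the fact that $y$ varies by $O(1/\tau)$ between $\tau$ and
$\Sigma$, and from $ra^3\asymp e^y$ with $r\le1$.
\end{proof}

\subsection*{Randomness of the phase}

It was suggested in \cite{kanekar} that the many oscillations of the field scramble its
phase before the next bounce. The sensitivity that they cause was noted earlier by Page
\cite{page}. For a single flat bounce, Linsefors and Barrau \cite{linsefors} postulated a
uniform incoming phase. We now show that the term $2\pi me^{\hat y}$ in (\ref{eq:map})
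makes the phases of {\em all\/} cycles nearly uniform and independent.

Let $(\psi_n,y_n)$ be the successive turnarounds, and put $a_n=e^{y_n}$. By the Lemma,
replacing $a_n$ by the true expansion maximum does not affect the following statement.

\begin{theorem}\label{th:walk}
Suppose that $s\not\equiv0$. There are $C,\alpha>0$ with the following property for all
large $A$. Let $a_0=A$, and let $\psi_0$ (equivalently, $\theta$) be uniformly distributed.
Then $\psi_0$ can be realized on the same probability space as independent uniform angles
$\xi_0,\xi_1,\dots$ so that, with probability at least $1-CA^{-\alpha}$,
\begin{equation}
\left|\ln\frac{a_{n+1}}{a_n}-s(\xi_n)\right|+|\psi_n-\xi_n|\le CA^{-\alpha}e^{-\alpha n}
\qquad\text{for all }n\ge0\,. \label{eq:main}
\end{equation}
The same statement holds for the time-reversed solution.
\end{theorem}

The proof uses the method of standard pairs, which has been applied to maps with large
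shear in \cite{dolgopyat,desimoi,blumenthal}.

\begin{proof}
Consider an interval $I$ of initial phases on which $\psi=\psi_n$ runs monotonically once
over $[0,2\pi]$. Its {\em level\/} $L$ is the value of $a_n$ at $\psi=0$. We call $I$ {\em
standard at step $n$\/} if
\begin{equation}
\left|\frac{dy_n}{d\psi}\right|,\quad\left|\frac{d^2y_n}{d\psi^2}\right|,\quad
\left|\frac{d}{d\psi}\ln\left|\frac{d\psi_0}{d\psi}\right|\right|\ \le\ L^{-1/3}\,.
\label{eq:standard}
\end{equation}
The interval $I_0=[0,2\pi]$ is standard at step $0$, with level $A$.

{\em One step.} Let $I$ be standard, with $L$ large, and let primes denote $d/d\psi$. By
the Lemma,
\[
y_{n+1}'=s'+O(L^{-1/3})\,,\qquad y_{n+1}''=O(1)\,,\qquad
\psi_{n+1}'=2\pi m\,a_{n+1}y_{n+1}'+O(1)\,,\qquad \psi_{n+1}''=O(L)\,.
\]
On the set where $|s'|\ge L^{-1/4}$ we therefore have
\begin{equation}
|y_{n+1}'|\asymp|s'|\,,\qquad |\psi_{n+1}'|\asymp L|s'|\ge L^{3/4}\,. \label{eq:expand}
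\end{equation}
Since $s$ is analytic and nonconstant, this set has a bounded number of components. Its
complement has measure $O(L^{-1/(4d)})$, where $d$ is the highest multiplicity of a zero of
$s'$.

Cut each component at the points where $\psi_{n+1}\in2\pi\mathbb Z$, and discard the two
incomplete end pieces. On each piece $\psi$ varies by $O(L^{-3/4})$. On a retained piece,
the three quantities (\ref{eq:standard}) at step $n+1$ are bounded, respectively, by
\[
\frac{|y_{n+1}'|}{|\psi_{n+1}'|}=O(L^{-1})\,,\quad
\frac{|y_{n+1}''|}{|\psi_{n+1}'|^2}+\frac{|y_{n+1}'\psi_{n+1}''|}{|\psi_{n+1}'|^3}
=O(L^{-5/4})\,,\quad
\frac{L^{-1/3}}{|\psi_{n+1}'|}+\frac{|\psi_{n+1}''|}{|\psi_{n+1}'|^2}=O(L^{-1/2})\,.
\]
The new level is $\asymp L$, so every retained piece is standard at step $n+1$. By the last
bound in (\ref{eq:standard}), the discarded fraction of $I$ is $O(L^{-1/(4d)})$.

{\em Construction of the initial phase.} We start from the $\xi_n$ and use them to generate
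$\psi_0$. Suppose that a standard interval $I_n$, of level $L_n$, has been constructed from
$\xi_0,\dots,\xi_{n-1}$. Let $P_n\in I_n$ be the point at relative position $\xi_n/2\pi$,
counted from the end where $\psi_n=0$. We stop and set $\psi_0=P_n$ if
\begin{itemize}
\item[(i)] $L_n<A^{1/2}e^{\sigma n/2}$, or
\item[(ii)] $P_n$ lies in the discarded part of $I_n$.
\end{itemize}
Otherwise $I_{n+1}$ is the retained piece containing $P_n$. If we never stop, $\psi_0$ is
the common point of the $I_n$.

Freeze the sequence $P_n$ after stopping. Each $P_{n+1}$ then either equals $P_n$ or is
obtained by resampling $P_n$ uniformly within its piece. This preserves the uniform
distribution on $I_n$. All the $P_n$ are thus uniform on $I_0$, and so is their limit
$\psi_0$.

If we do not stop at step $n$, then (\ref{eq:standard}) gives $\psi_n=\xi_n+O(L_n^{-1/3})$
throughout $I_{n+1}$. By (\ref{eq:map}), both $\ln(a_{n+1}/a_n)$ and $\ln(L_{n+1}/L_n)$
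equal $s(\xi_n)+O(L_n^{-1/3})$. Since (i) fails, these errors are $O(A^{-1/6}e^{-\sigma
n/6})$. This proves (\ref{eq:main}) when we never stop.

{\em Probability of stopping.} Stopping through (ii), with (i) false, has total probability
at most
\[
C\sum_{n\ge0}\left(A^{1/2}e^{\sigma n/2}\right)^{-1/(4d)}=O(A^{-1/(8d)})\,.
\]
Put $S_n=\sum_{j<n}s(\xi_j)$. Up to and including the stopping step, $\ln L_n=\ln
A+S_n+O(A^{-1/6})$. Stopping through (i) therefore requires $S_n-\sigma n/2<-\frac14\ln A$
for some $n$.

As $\sigma>0$, there is $\gamma>0$ with $\langle e^{-\gamma(s-\sigma/2)}\rangle\le1$. Then
$e^{-\gamma(S_n-\sigma n/2)}$ is a positive supermartingale, and Doob's maximal inequality
bounds the probability of this event by $A^{-\gamma/4}$. We may take
$\alpha=\min\{\sigma/6,\,1/(8d),\,\gamma/4\}$.

Finally, time reversal acts on $\Sigma$ as $\theta\to-\theta$, which preserves the initial
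distribution.
\end{proof}

\subsection*{Growth, fluctuations and the stability of trajectories}

Summing (\ref{eq:main}) gives (\ref{eq:intro}), with an error $O(A^{-\alpha})$ for all $n$
at once. This has the following consequences.

\begin{corollary}
Under the assumptions of Theorem~\ref{th:walk}:
\begin{itemize}
\item[(a)] With probability at least $1-CA^{-\alpha}$, we have $a(t)\to\infty$ as
$t\to\pm\infty$, and $|n|^{-1}\ln a_n\to\sigma>0$ as $n\to\pm\infty$.
\item[(b)] For $K>1$, the probability $\mathcal P_K$ that $a_n\le A/K$ for some $n>0$ obeys
\begin{equation}
\frac{e^{-\max|s|}}{K}-CA^{-\alpha}\le\mathcal P_K\le\frac1K+CA^{-\alpha}\,.
\label{eq:shrink}
\end{equation}
\item[(c)] The probability that $a_n\le A$ for some $|n|\ge N$ is at most $2\langle
e^{-s/2}\rangle^N+CA^{-\alpha}$, where $\langle e^{-s/2}\rangle<1$.
\item[(d)] With probability at least $1-CA^{-\alpha}$, the fraction of future cycles with
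$a_{n+1}<a_n$ tends to a constant strictly between $0$ and $1/2$, and
\begin{equation}
\lim_{n\to\infty}\frac1{n^2}\ln\left|\frac{\partial a_n}{\partial\psi_0}\right|
=\frac\sigma2\,. \label{eq:sensitivity}
\end{equation}
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from the strong law of large numbers in each time direction, together with
the bound $a\ge c\,a_n^{1/3}$ within a cycle.

For (b), note that $e^{-S_n}$ is a martingale by (\ref{eq:sigma}), and that it tends to
zero almost surely. Stop it when $S_n$ first falls to $-b$ or below, where $b>0$. The
stopped martingale is bounded and has mean $1$. Its final value lies between $e^b$ and
$e^{b+\max|s|}$ if it stops, and is zero otherwise. The probability of stopping therefore
lies between $e^{-b-\max|s|}$ and $e^{-b}$. Now take $b=\ln K\pm CA^{-\alpha}$; if $b\le0$,
the required upper bound is trivial.

For (c), the Cauchy--Schwarz inequality gives $\langle e^{-s/2}\rangle<1$. Apply Doob's
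inequality to the supermartingale $e^{-S_n/2}$ from step $N$ onwards, in each time
direction.

For (d), the zeros of $s$ are finite in number, so the limiting fraction is $\langle
1_{s<0}\rangle$. By (\ref{eq:fluct}) it equals $\langle e^{-s}1_{s>0}\rangle$, which is
positive and smaller than $\langle1_{s>0}\rangle$. Next, (\ref{eq:expand}) and the chain
rule give
\[
\ln\left|\frac{\partial a_n}{\partial\psi_0}\right|
=\sum_{j<n}\bigl(\ln L_j+\ln|s'(\psi_j)|\bigr)+O(n)\,.
\]
By the Borel--Cantelli lemma, almost surely $|s'(\xi_j)|\ge j^{-2d}$ for all large $j$. In
view of (\ref{eq:main}), the terms $\ln|s'(\psi_j)|$ then sum to $O(n\ln n)$. Since $\ln
L_j/j\to\sigma$, we obtain (\ref{eq:sensitivity}).
\end{proof}

Part (a) is the U-shaped history seen in \cite{sst}. Parts (b) and (c) explain why long
shrinking stretches were not found there, and why the smallest cycle lay close to the
initial time. Part (d) qualifies the stability reported for the growing direction. The
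trend is stable, since the rate $\sigma$ is common to nearly all initial phases. Individual
trajectories, however, separate as $e^{\sigma n^2/2}$.

The data need not be given at a turnaround. In the coordinates $(r,H,\theta)$, the
divergence of (\ref{eq:sys}) is $-5H+\dot\nu/\nu$. The flow thus preserves the Liouville
measure
\begin{equation}
a^5\nu^{-1}\,dr\,dH\,d\theta\,, \label{eq:liouville}
\end{equation}
whose flux through $\Sigma$ is $\asymp e^y\,dy\,d\psi$. Fix $r_1\in(0,1)$, and consider the
states with $r\ge r_1$ and $B\le a\le2B$, for large $B$. Their measure is $\asymp B^3$. A
solution spends a bounded time among them in one cycle, and its next turnaround has
$e^y\asymp B^3$. Hence the conclusion of (a) fails for at most a fraction $O(B^{-3\alpha})$
of these states, with a constant depending on $r_1$.

\section{Potentials with hysteresis}
\label{sec:potentials}

It remains to show that the bounce does not conserve the mass identically. Growth has been
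observed numerically for quadratic and $\cosh$ potentials \cite{kanekar,lesha,dupuy}, and
the next result covers both.

\begin{theorem}\label{th:nondeg}
(a) For $V=m^2\phi^2/2$, we have $s\not\equiv0$ whenever $0<m\le H_{\max}$. The same holds
for all larger $m$, except possibly for a set with no finite accumulation point.

(b) Let $U$ be admissible, with $U''(0)=1$, and let $V=m^2\phi_*^2\,U(\phi/\phi_*)$. Then
$s\not\equiv0$ for all $(m,\phi_*)$ outside a closed set of measure zero.
\end{theorem}

The simulation of \cite{sst} has $m=3.5$ and $H_{\max}=\sqrt{15}$ in the units used there,
so its parameters lie in the explicit range of part (a).

\begin{proof}
Consider the two time-symmetric flat solutions, which pass through $(x,\theta)=(0,0)$ and
$(0,\pi)$. We label them by $0$ and $\pi$, and treat the phases as real numbers. By
symmetry, $\psi^-_0=-\psi^+_0$ and $\psi^-_\pi=2\pi-\psi^+_\pi$. Put
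$\Delta=\psi^+_\pi-\psi^+_0$. If $s\equiv0$, then $f'\equiv1$, so that
$\Delta=2\pi-\Delta$. It is therefore enough to show that $\Delta\ne\pi$.

Take $V=m^2\phi^2/2$ with $m\le1/2$, so that $\omega\le2/3$. With $X=\omega x$ and
$\ell=\theta+\sin\theta$,
\begin{equation}
\frac{d\ell}{dX}=1+h\sin\theta\,,\qquad h=\frac{3H}{2m}=\frac{2X}{\omega^2+X^2}\,.
\label{eq:ell}
\end{equation}
The angle $\theta$ crosses multiples of $\pi$ only upwards. Let $X_0$ and $X_\pi$ be the
values of $X$ at which the two solutions first reach $\theta=3\pi/2$. Since solutions do
not intersect, $X_\pi<X_0$. Note that $\ell(3\pi/2)-\pi=\pi/2-1\in(0.570,0.571)$.

Solution $0$ has $d\ell/dX\ge1$ until $\theta=\pi$, so $\ell\ge\pi$ at $X=\pi$. Afterwards
$d\ell/dX\ge1-2/X$. Since $\int_\pi^{4.4}(1-2/X)\,dX>0.58$, we find $X_0<4.4$.

Solution $\pi$ has $d\ell/dX\le1$ on $[0,X_\pi]$, and $\ell(7\pi/5)-\pi\in(0.30,0.31)$. Its
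last crossing of $\theta=7\pi/5$ before $X_\pi$ therefore has $X>0.3$. From there $\ell$
must rise by more than $0.26$ while $\sin\theta<-0.95$, so that
\[
\frac{d\ell}{dX}\le g(X)\equiv1-\frac{1.9\,X}{4/9+X^2}\,.
\]
The function $g$ is negative on $[0.3,1.6]$ and increasing beyond it, with $g(2)<0.15$ and
$g(2.5)<0.3$. The rise up to $X=2.5$ is thus less than $0.4\times0.15+0.5\times0.3=0.21$.
Hence $X_\pi>2.5$.

Now put $Q=M(1+h\sin\theta)$. Differentiation gives $\dot Q=M\dot h\sin\theta$. For
$X>\omega$, where $\dot h\le0$, it follows that
\[
\frac{d}{dt}\,\frac{Q}{1+h}=\frac{M\dot h\,(\sin\theta-1)}{(1+h)^2}\ge0\,.
\]
Since $Q/(1+h)\to M_+$, we have $Q\le(1+h)M_+$ there. On the line $\theta=3\pi/2$, equation
(\ref{eq:wronskian}) reads $\partial\psi^+/\partial X=-Q/M_+$. Therefore
\begin{equation}
\Delta=\int_{X_\pi}^{X_0}\frac{Q}{M_+}\,dX\le\int_{2.5}^{4.4}\left(1+\frac2X\right)dX
=1.9+2\ln1.76<3.04<\pi\,. \label{eq:delta}
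\end{equation}
As shown after (\ref{eq:tail}), $\Delta$ is analytic in $m>0$. The zeros of $\Delta-\pi$
are thus isolated, which completes (a).

In case (b), $\nu=m\,\nu_U(\eta v)$, where $\eta=\rho_c/(m\phi_*)^2$ and $\nu_U$ is positive
and analytic on $[0,\infty)$, with $\nu_U(0)=1$. So $\Delta$ is analytic on the connected
set $m>0$, $\eta\ge0$. At $\eta=0$ it takes its value for the quadratic potential. By
(\ref{eq:delta}), $\Delta-\pi$ is not identically zero, so its zero set is closed and has
measure zero.
\end{proof}

\section{Cycles without an arrow of time}
\label{sec:noarrow}

Four conditions were proposed in \cite{sst} as leading to an arrow of time: inflation, a
minimum of the potential, a turnaround and a bounce. The turnaround could be caused either
by curvature or by a negative cosmological constant. We show that these conditions are not
sufficient, and that the restriction to large universes in Theorem~\ref{th:walk} cannot be
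dropped in general.

\begin{theorem}\label{th:bounded}
(a) Replace $1/a^2$ in (\ref{eq:model}) by a constant $\lambda=|\Lambda|/3\in(0,1/4)$. For
every admissible $V$, every interval $(0,\lambda_0)$ contains a set of $\lambda$ of positive
measure for which {\em every\/} solution has $a(t)$ bounded above and away from zero.

(b) In the closed model with $V=m^2\phi^2/2$, fix any $B>0$. If $m$ is large enough, every
solution that ever has $a\le B$ is bounded for all time.
\end{theorem}

\begin{proof}
(a) As noted in \cite{lesha}, the phase space is now two-dimensional. Put
$r=\frac12(1-b\cos\beta)$ and $H=\frac b2\sin\beta$, with $b=\sqrt{1-4\lambda}$. We obtain
a flow on a torus,
\[
\dot\beta=-3r(1+\cos\theta)\,,\qquad \dot\theta=2\nu+3H\sin\theta\,,\qquad r\ge\lambda\,.
\]
For small $\epsilon>0$, the function $\beta+\epsilon\sin\theta$ has a strictly negative
time derivative. Near $\theta=\pi$ this follows from $\dot\theta>0$, and elsewhere from
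$\dot\beta<0$. Its level sets are thus global sections, with an analytic return map
$f_\lambda$. One $\epsilon$ serves for any compact range of $\lambda$.

The divergence of the flow is $d\ln(\nu/a^3)/dt$. As in (\ref{eq:wronskian}), the scale
factors at successive returns satisfy
\begin{equation}
(a_n/a_0)^3\asymp1/(f_\lambda^n)'\,. \label{eq:torus}
\end{equation}
In each cycle, the passage through $|\beta|\le\sqrt\lambda$ lasts at least
$c\lambda^{-1/2}$, and during it $\dot\theta\ge m$ if $\lambda$ is small. Elsewhere $\theta$
cannot fall below a multiple of $\pi$ that it has passed. The rotation number of
$f_\lambda$ therefore tends to infinity as $\lambda\to0$.

Herman \cite{herman} proved that, in a smooth one-parameter family of smooth circle
diffeomorphisms with nonconstant rotation number, the maps smoothly conjugate to an
irrational rotation occupy a parameter set of positive measure. For such a map
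$(f^n_\lambda)'$ is bounded above and away from zero, uniformly in $n\in\mathbb Z$. The
return times are bounded, so (\ref{eq:torus}) proves (a).

(b) This is an instance of Arnold's perpetual adiabatic invariance \cite{arnold}. For
$m>3/4$ we have $\dot\theta>0$. The advance $\theta\to\theta+2\pi$ then defines a
diffeomorphism of the disc $H^2<r(1-r)$, which preserves the flux of (\ref{eq:liouville}).
On compact sets it agrees, up to $O(m^{-2})$, with the time-$\pi/m$ map of the dust flow,
obtained by deleting $\cos\theta$ from (\ref{eq:sys}).

The dust flow conserves $M$. For large $M$ its orbits are the closed curves
$H^2=u^2(Mu-M^2u^4-1)$. Their period $t_M$ is analytic in $M$. It is unbounded, since
$|H|\le1/2$ and the ratio of the extreme values of $a$ is $\asymp M^{2/3}$. Choose an
annulus of such orbits on which $M>2B^3$ and $dt_M/dM\neq0$. In terms of $M$ and an angle
$\vartheta$ along the orbits, the map is
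\[
(\vartheta,M)\mapsto\left(\vartheta+\frac{2\pi^2}{m\,t_M}+O(m^{-2}),\ M+O(m^{-2})\right),
\]
with remainders uniform on a fixed complex neighbourhood.

By conservation of area, every closed curve encircling the annulus meets its image. Moser's
small twist theorem \cite{moser} states that a map of this form with this intersection
property has an invariant encircling curve once $m$ is large. A state with $a\le B$ has
$M\le B^3$, so it next crosses $\theta=0$ inside this curve. It is then confined to a
compact set for all time.
\end{proof}

Even among large closed universes, some solutions do not grow. In the proof of
Theorem~\ref{th:walk} one may choose the $\xi_n$ by hand. Take two points of $(0,2\pi)$ at
which $s'\ne0$ and $s$ has opposite signs. Use the one with $s<0$ when $L_n>A$, and the
other one otherwise, ignoring rule (i). For large $A$ neither point is ever discarded, and
the resulting solution has $a_n\asymp A$ for all $n\ge0$.

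\section{Discussion}
\label{sec:discussion}

We have shown that the arrow of time proposed in \cite{sst} is a property of the exact
equations, and that it persists for infinitely many cycles. Three ingredients produce it:
\begin{enumerate}
\item A single bounce changes the mass by an amount that depends on the phase of the field.
\item Conservation of phase volume gives $\langle e^{-s}\rangle=1$, so that a uniform phase
leads to growth on average.
\item The duration of a closed cycle is proportional to its size. The phase-dependent change
of mass therefore makes the next phase uniform again.
\end{enumerate}
The third ingredient is missing when the turnaround is caused by $\Lambda<0$, since the
duration of a cycle is then independent of its size. In that case Theorem~\ref{th:bounded}
gives bounded quasi-periodic modulations, resembling the beats found in \cite{lesha}.

Several conclusions follow.
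\begin{itemize}
\item Inflation is not required, as the simulations of \cite{kanekar,lesha} had suggested.
Theorem~\ref{th:nondeg} includes steep potentials and masses far above $H_{\max}$.
\item The arrow is statistical. Shrinking cycles never cease, but a step $-s$ is rarer than
a step $s>0$ by the factor $e^{-s}$. The power of $K$ in (\ref{eq:shrink}) is the same for
every potential with $s\not\equiv0$.
\item The growth rate is a relative entropy. A uniform incoming phase leaves the bounce with
density $w=1/f'$ relative to the uniform distribution, and $\sigma=\int w\ln
w\,d\psi^+/2\pi$. The ensuing expansion moves this information to ever finer scales.
\item Theorem~\ref{th:walk} also holds for the closed LQC model with holonomy quantization
studied in \cite{dupuy}. There $H^2=(r-r_u)(1-r+r_u)$, where $r_u=u^2+O(u^4)$ is even and
analytic in $u$. The symmetries, the term $F_2$ and the flat limit are unchanged, and the
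Lemma uses nothing else about the curvature term.
\end{itemize}

Histories with one past and two futures were found for the Newtonian $N$-body problem in
\cite{barbour}, and were related to attractors of scale-free dynamics in \cite{sloan,gryb}.
In the $N$-body problem the size of the system is controlled by a convexity inequality,
whereas here it fluctuates for ever. A closer analogue is exponential Fermi acceleration in
slowly driven billiards, where the energy is multiplied by a random factor in each cycle
\cite{gelfreich}. Escape has been proved for a model of that kind in \cite{karagulyan}. In
the cyclic universe no external driving is needed.

Finally, we note what has not been proved. Our constants are not explicit, so
Theorem~\ref{th:walk} does not certify any particular simulation started at small $a$. We do
not know whether the exceptional masses allowed by Theorem~\ref{th:nondeg} exist, or whether
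the non-growing solutions of large size have measure exactly zero. Potentials with a plateau
below $\rho_c$ are not covered. Anisotropy, inhomogeneity and quantum fluctuations, all of
which may matter during contraction, have been left out.

\end{document}
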